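\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\uu}{{\underline u}}
\newcommand{\uU}{{\underline U}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the asymptotic stability\\ of Riemann shocks of scalar balance laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duch\^ene and Rodrigues proved that a strictly entropic Riemann shock of a scalar balance law is orbitally stable, with asymptotic phase and sharp exponential rates, when its endstates are stable zeros of the source. We give a short proof of their theorem in its full strength. The solution is written in terms of the flow of the reaction equation, and all estimates follow from one bound on that flow. No linear theory, local existence result or bootstrap argument is needed. The same formulas handle any finite number of additional small shocks, with uniform constants.
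\end{abstract}

\section*{Introduction}

This note concerns the scalar balance law
\begin{equation}\label{eq}
\p_t u+\p_x\big(f(u)\big)=g(u),\qquad t\geq0,\quad x\in\RR,
\end{equation}
with $f,g\in\cC^2(\RR)$, near a Riemann shock $\uU(x-\sigma t)$. The profile $\uU$ equals $\uu_-$ on $\RR^-=(-\infty,0)$ and $\uu_+$ on $\RR^+=(0,\infty)$. The endstates are zeros of $g$ at which $g'$ is negative, and the jump satisfies Oleinik's condition strictly.

For convex fluxes and compactly supported perturbations of Riemann data, the large-time behavior was described by Mascia and Sinestrari~\cite{MS}. Duch\^ene and Rodrigues~\cite{DR1} then proved stability in the piecewise $W^{1,\infty}$ topology, with neither global convexity nor localization. Their main result\footnote{Statement numbers refer to the arXiv version of~\cite{DR1}.}, \cite[Theorem~2.2]{DR1}, is precise in three respects. The decay rate on each side is exactly $g'(\uu_\pm)$, the constant in front of it is arbitrarily close to $1$, and only the compressive part of the initial slope has to be small. The method was extended to more general waves in~\cite{DR2}, and both papers are surveyed in~\cite{D}. Viscous regularizations are treated in~\cite{BR}. Systems are treated in~\cite{FR}, for $H^2$ perturbations and with an arbitrarily small loss in the rate.

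The proof in~\cite{DR1} extends each smooth half of the initial datum to the line, solves the two resulting problems, and glues the solutions along a Rankine--Hugoniot curve. We keep this scheme. Most of the work in~\cite{DR1} lies in the second step. It uses resolvent bounds for transport operators, the theory of evolution systems, local well-posedness, and two successive continuity arguments, one for the solution and one for its slope. The authors mention that characteristics and comparison principles, as in~\cite[Chapter~4]{Li}, could in principle be used instead, although less readily than for $L^\infty$ bounds.

Our point is that no a priori estimate on a solution of~\eqref{eq} is required, by either route. The characteristic system is triangular, so that if $\Phi$ is the flow of $\dot a=g(a)$, the solution with datum $w$ is given by
\[
u\Big(t,\;y+\int_0^t f'\big(\Phi(\tau,w(y))\big)\dd\tau\Big)=\Phi(t,w(y)).
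\]
This formula is the classical method of characteristics; see~\cite{Dafermos} for background and~\cite{KTT} for piecewise smooth solutions of convex balance laws. Near a stable zero $\uu$ of $g$ one has $0<\p_a\Phi\leq K\,e^{g'(\uu)t}$ with $K$ close to $1$. This single bound shows that characteristics never cross, and gives all the decay estimates with their sharp constants.

The estimates so obtained are pointwise: they involve the datum only at the foot of the characteristic. This simplifies the first step too. By Lax's inequalities the glued solution never uses the artificial part of the data, a fact noted in~\cite[Remark~2.9]{DR1} in connection with uniqueness. With pointwise estimates it follows that the extension need not nearly preserve norms, and a plain reflection suffices.

Section~\ref{s:constant} deals with constant states, and Section~\ref{s:shockless} completes the proof of the main theorem. Apart from elementary facts on ordinary differential equations, the only outside input is Kru\v zkov's uniqueness theorem. Section~\ref{s:small}, which is not needed for the main theorem, recovers and extends the companion result \cite[Theorem~2.10]{DR1} on perturbations containing a small shock. Section~\ref{s:comments} discusses the scope of the argument.

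Throughout, $\RR_+=[0,\infty)$. We write $BUC^1(\Omega)$ for the functions that, on each connected component of $\Omega$, are $\cC^1$ and are bounded and uniformly continuous together with their first derivatives. Derivatives of piecewise smooth functions are taken away from the jumps.

\section{Asymptotic stability of constant states}\label{s:constant}

\subsection{Pointwise stability under shockless perturbations}

In this section we fix $\uu\in\RR$ such that
\[
g(\uu)=0\qquad\text{and}\qquad\lambda:=g'(\uu)<0.
\]
For $0<r\leq1$ we set $I=[\uu-r,\uu+r]$, and we let $M$ bound $|f''|$ and $|g''|$ on $[\uu-1,\uu+1]$. The compressive part of a slope $q\in\RR$ is measured by
\begin{equation}\label{nu}
\nu(q)=\begin{cases}\max\big(0,-\sgn(f''(\uu))\,q\big)&\text{if }f''(\uu)\neq0,\\ |q|&\text{if }f''(\uu)=0.\end{cases}
\end{equation}

\begin{Proposition}\label{P}
Let $C_0>1$. For every sufficiently small $r>0$ the following holds. If $w\in BUC^1(\RR)$ takes values in $I$ and $\nu(w')\leq r$ on $\RR$, then \eqref{eq} has a classical solution $u\in BUC^1(\RR_+\times\RR)$ with values in $I$ and $u(0,\cdot)=w$. Moreover there is $Y\in\cC^1(\RR_+\times\RR)$ such that
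\begin{equation}\label{foot}
Y(0,x)=x,\qquad \p_xY>0,\qquad \p_tY+f'(u)\,\p_xY=0,
\end{equation}
and, at every point $(t,x)$,
\begin{equation}\label{pointwise}
|u-\uu|\leq C_0\,e^{\lambda t}\,|w(Y)-\uu|,\qquad
\p_xu=m\,w'(Y)\quad\text{with}\quad 0<m\leq C_0\,e^{\lambda t}.
\end{equation}
\end{Proposition}

The number $Y(t,x)$ is the foot of the characteristic through $(t,x)$.

\subsection{The reaction equation}

Let $\Phi(\cdot,a)$ be the solution of $\p_t\Phi=g(\Phi)$ with $\Phi(0,a)=a$.

\begin{Lemma}\label{L}
Let $K>1$. For every sufficiently small $r>0$, $\Phi$ is defined on $\RR_+\times I$, takes values in $I$, and satisfies there
\[
0<\p_a\Phi(t,a)\leq K\,e^{\lambda t},\qquad |\Phi(t,a)-\uu|\leq K\,e^{\lambda t}\,|a-\uu|.
\]
\end{Lemma}

\begin{proof}
For small $r$ we have $g'\leq\lambda/2$ on $I$, hence $(a-\uu)\,g(a)\leq\frac\lambda2(a-\uu)^2$ on $I$. So solutions starting in $I$ stay in $I$, and $|\Phi(t,a)-\uu|\leq r\,e^{\lambda t/2}$. Therefore
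\[
0<\p_a\Phi(t,a)=\exp\int_0^t g'(\Phi(\tau,a))\dd\tau\leq e^{\lambda t}\,e^{2Mr/|\lambda|},
\]
and the last factor is at most $K$ for small $r$. Since $\Phi(t,\uu)=\uu$, the second bound follows from the first by the mean value theorem.
\end{proof}

\subsection{The balance law}

\begin{proof}[Proof of Proposition~\ref{P}]
Apply Lemma~\ref{L} with $K=\sqrt{C_0}$, and define
\begin{equation}\label{X}
X(t,y)=y+\int_0^t f'\big(\Phi(\tau,w(y))\big)\dd\tau .
\end{equation}
Then $\p_yX(t,y)=J(t,w(y),w'(y))$, where
\[
J(t,a,q)=1+\int_0^t f''(\Phi(\tau,a))\,q\;\p_a\Phi(\tau,a)\dd\tau .
\]
If $f''(\uu)\neq0$, take $r$ so small that $f''$ does not vanish on $I$. In both cases of~\eqref{nu} we then have $f''(b)\,q\geq-M\nu(q)$ for all $b\in I$ and $q\in\RR$. Hence, for $r$ small,
\begin{equation}\label{J}
J(t,a,q)\geq1-\frac{MKr}{|\lambda|}\geq\frac1K
\qquad\text{whenever } t\geq0,\ a\in I,\ \nu(q)\leq r.
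\end{equation}
Thus each $X(t,\cdot)$ is an increasing diffeomorphism of $\RR$. Its inverse $Y(t,\cdot)$ is $\cC^1$ in $(t,x)$ by the implicit function theorem. Define $u=\Phi(t,w(Y))$, so that
\[
u(t,X(t,y))=\Phi(t,w(y)),\qquad Y(t,X(t,y))=y,\qquad \p_tX=f'(u(t,X)).
\]
Differentiating the first two identities in $t$ gives~\eqref{eq} and the transport equation in~\eqref{foot}. Differentiating them in $y$ gives
\[
\p_xY=\frac1{J(t,w(Y),w'(Y))},\qquad
\p_xu=P(t,w(Y),w'(Y)),\qquad\text{where}\quad P(t,a,q)=\frac{\p_a\Phi(t,a)}{J(t,a,q)}\,q .
\]
Now \eqref{pointwise} follows from Lemma~\ref{L} and~\eqref{J}.

It remains to check uniform continuity. The functions $Y$ and $u$ have bounded gradients, so they are Lipschitz. The pair $(w,w')$ is uniformly continuous and takes values in the compact set
$Q=\{(a,q):a\in I,\ \nu(q)\leq r,\ |q|\leq\|w'\|_{L^\infty}\}$.
On $\RR_+\times Q$ the function $P$ is continuous and tends to $0$ uniformly as $t\to\infty$, so it is uniformly continuous. Hence so are $\p_xu$ and $\p_tu=g(u)-f'(u)\,\p_xu$.
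\end{proof}

\section{Asymptotic stability of shocks}

\subsection{Stability under shockless perturbations}\label{s:shockless}

As in~\cite{DR1} we use the slope function
\[
s_f(a,b)=\int_0^1f'\big(a+\tau(b-a)\big)\dd\tau,
\]
which is $\cC^1$ on $\RR^2$ and equals $\frac{f(b)-f(a)}{b-a}$ when $a\neq b$. We call a pair $(a,b)$ of left and right states \emph{strictly admissible} if
\begin{equation}\label{Oleinik}
s_f(a,k)>s_f(k,b)\qquad\text{for all } k=a+\tau(b-a),\ \tau\in[0,1].
\end{equation}
This is the strict Oleinik condition of~\cite{DR1}. Its endpoint cases are Lax's inequalities
\begin{equation}\label{Lax}
f'(a)>s_f(a,b)>f'(b).
\end{equation}
Since $[0,1]$ is compact, strictly admissible pairs form an open set.

An \emph{entropy solution} is a bounded function $u\in\cC^0(\RR_+;L^1_{loc}(\RR))$ such that, for all $k\in\RR$,
\[
\p_t|u-k|+\p_x\big(\sgn(u-k)(f(u)-f(k))\big)-\sgn(u-k)\,g(u)\leq0
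\]
in the sense of distributions. We recall two standard facts.
\begin{itemize}
\item[(K)] (Kru\v zkov~\cite{Kruzhkov}.) Let $u,\tilde u$ be entropy solutions with values in an interval on which $|f'|,|g'|\leq\Lambda$. Then for all $t,R>0$,
\[
\|(u-\tilde u)(t,\cdot)\|_{L^1(-R,R)}\leq e^{\Lambda t}\,\|(u-\tilde u)(0,\cdot)\|_{L^1(-R-\Lambda t,R+\Lambda t)}.
\]
In particular an entropy solution is determined by its initial datum.
\item[(E)] Let $u$ be obtained by gluing bounded $\cC^1$ solutions along finitely many disjoint $\cC^1$ curves $x=\chi(t)$. Suppose that along each curve the traces $(u_l,u_r)$ are strictly admissible and $\chi'=s_f(u_l,u_r)$. Then $u$ is an entropy solution.
\end{itemize}
To check (E), note that the left-hand side of the entropy inequality is a measure carried by the curves. Its density is $-2|u_l-k|\,(s_f(u_l,k)-\chi')$ when $k$ lies between $u_l$ and $u_r$, and $0$ otherwise. In the first case $\chi'$ is a convex combination of $s_f(u_l,k)$ and $s_f(k,u_r)$, so the density is nonpositive by~\eqref{Oleinik}.

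From now on we assume that
\begin{equation}\label{hyp}
g(\uu_\pm)=0,\qquad \lambda_\pm:=g'(\uu_\pm)<0,\qquad (\uu_-,\uu_+)\text{ is strictly admissible}.
\end{equation}
We set $\sigma=s_f(\uu_-,\uu_+)$ and $\lambda_\star=\max(\lambda_-,\lambda_+)$, and we denote by $\nu_\pm$ the function~\eqref{nu} associated with $\uu_\pm$.

\begin{Theorem}\label{T}
Let $f,g\in\cC^2(\RR)$ and assume~\eqref{hyp}. For any $C_0>1$ there are $\epsilon>0$ and $C>0$ with the following property. Let $\psi_0\in\RR$ and let $v_0\in BUC^1(\RR\setminus\{0\})$ satisfy
\begin{equation}\label{small}
\|v_0\|_{L^\infty(\RR)}\leq\epsilon,\qquad \|\nu_\pm(v_0')\|_{L^\infty(\RR^\pm)}\leq\epsilon .
\end{equation}
Then \eqref{eq} has a unique global entropy solution $u$ with datum $(\uU+v_0)(\cdot-\psi_0)$. There is $\psi\in\cC^2(\RR_+)$ with $\psi(0)=\psi_0$ such that $u$ is $BUC^1$ on the complement of the graph of $\psi$ in $\RR_+\times\RR$. For all $t\geq0$, the perturbation $v(t,x)=u(t,x+\psi(t))-\uU(x)$ and the shock position satisfy
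\begin{align}
\|v(t,\cdot)\|_{L^\infty(\RR^\pm)}&\leq C_0\,e^{\lambda_\pm t}\,\|v_0\|_{L^\infty(\RR^\pm)},\label{e1}\\
\|\nu_\pm(\p_xv(t,\cdot))\|_{L^\infty(\RR^\pm)}&\leq C_0\,e^{\lambda_\pm t}\,\|\nu_\pm(v_0')\|_{L^\infty(\RR^\pm)},\label{e2}\\
\|\p_xv(t,\cdot)\|_{L^\infty(\RR^\pm)}&\leq C_0\,e^{\lambda_\pm t}\,\|v_0'\|_{L^\infty(\RR^\pm)},\label{e3}\\
|\psi'(t)-\sigma|&\leq C\,e^{\lambda_\star t}\,\|v_0\|_{L^\infty(\RR)}.\label{e4}
\end{align}
Moreover there is $\psi_\infty\in\RR$ such that, for all $t\geq0$,
\begin{equation}\label{e5}
|\psi_\infty-\psi_0|\leq C\,\|v_0\|_{L^\infty(\RR)},\qquad
|\psi(t)-\psi_\infty-\sigma t|\leq C\,e^{\lambda_\star t}\,\|v_0\|_{L^\infty(\RR)}.
\end{equation}
\end{Theorem}

\begin{Remark}
When $f''(\uu_-)$ and $f''(\uu_+)$ are nonzero, this is \cite[Theorem~2.2]{DR1}, with the signs of the translations written so that the jump of $u$ is at $x=\psi(t)$. Since $\nu_\pm(q)\leq|q|$, the statement also contains the variants announced in \cite[Remark~2.3]{DR1}, in which that assumption is traded for smallness of the whole slope.
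\end{Remark}

\begin{proof}[Proof of Theorem~\ref{T}]
By translation we may take $\psi_0=0$. Fix $r$ so small that Proposition~\ref{P} applies at both $\uu_-$ and $\uu_+$, and that every pair in $I_-\times I_+$ is strictly admissible, where $I_\pm=[\uu_\pm-r,\uu_\pm+r]$. Set $\epsilon=r/3$.

\emph{Construction.} Extend each half of the datum by reflection:
\[
w_\pm(y)=\uu_\pm+\begin{cases}v_0(y)&\text{if }\pm y>0,\\ 2v_0(0^\pm)-v_0(-y)&\text{if }\pm y<0.\end{cases}
\]
These functions extend continuously to $y=0$, take values in $I_\pm$, and have derivatives $w_\pm'(y)=v_0'(\pm|y|)$. So they belong to $BUC^1(\RR)$ and $\nu_\pm(w_\pm')\leq r$. Let $u_\pm$ and $Y_\pm$ be given by Proposition~\ref{P}. The equation
\[
\psi'(t)=s_f\big(u_-(t,\psi(t)),\,u_+(t,\psi(t))\big),\qquad\psi(0)=0,
\]
has a bounded $\cC^1$ right-hand side, hence a global $\cC^2$ solution. Set $u(t,x)=u_\pm(t,x)$ for $\pm(x-\psi(t))>0$. This function is $BUC^1$ on each side of the curve, has the prescribed datum, and has traces in $I_-\times I_+$. By (E) and (K) it is the unique entropy solution.

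\emph{Estimates.} By~\eqref{foot},
\begin{equation}\label{feet}
\frac{\mathrm d}{\mathrm dt}\,Y_\pm(t,\psi(t))=\big(\psi'-f'(u_\pm)\big)\,\p_xY_\pm ,
\end{equation}
and by~\eqref{Lax} this has the sign $\pm$. Since $Y_\pm(0,0)=0$ and $Y_\pm$ increases with $x$, we obtain
\[
Y_\pm(t,x)\in\RR^\pm\qquad\text{whenever}\quad\pm(x-\psi(t))>0 .
\]
At such points, \eqref{pointwise} therefore reads
\[
|u-\uu_\pm|\leq C_0\,e^{\lambda_\pm t}\,|v_0(Y_\pm)|,\qquad \p_xu=m\,v_0'(Y_\pm)\quad\text{with}\quad0<m\leq C_0\,e^{\lambda_\pm t}.
\]
This gives \eqref{e1}, \eqref{e2} and~\eqref{e3}. Finally, if $L$ bounds the partial derivatives of $s_f$ on $I_-\times I_+$, then~\eqref{e1} yields
\[
|\psi'(t)-\sigma|=\big|s_f(u_-,u_+)-s_f(\uu_-,\uu_+)\big|\leq2LC_0\,e^{\lambda_\star t}\,\|v_0\|_{L^\infty(\RR)} .
\]
This is~\eqref{e4}, and~\eqref{e5} follows by integration with $\psi_\infty=\int_0^\infty(\psi'(t)-\sigma)\dd t$.
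\end{proof}

\subsection{Perturbations containing small shocks}\label{s:small}

We now allow the perturbation to have further jumps. The constants below depend neither on their number nor on their positions.

\begin{Theorem}\label{T2}
Let $f,g\in\cC^2(\RR)$, and assume~\eqref{hyp} and $f''(\uu_\pm)\neq0$. For any $C_0>1$ there are $\epsilon>0$ and $C>0$ with the following property. Let $\psi_0\in\RR$, let $Z\subset\RR$ be a finite set containing $0$, and let $v_0\in BUC^1(\RR\setminus Z)$ satisfy~\eqref{small}. Assume that the jumps of $u_0=\uU+v_0$ are shocks:
\begin{equation}\label{jump}
f'(u_0(z^-))>f'(u_0(z^+)),\qquad z\in Z\setminus\{0\}.
\end{equation}
Then the entropy solution with datum $u_0(\cdot-\psi_0)$ is global, and is $BUC^1$ away from continuous curves issued from the points of $\psi_0+Z$. These curves merge when they meet, and they are $\cC^2$ on the closed intervals delimited by the meeting times. Estimates \eqref{e1}--\eqref{e5} hold with $\psi$ the curve issued from $\psi_0$. Any other curve $\chi$ merges with $\psi$ in finite time, and until then
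\[
|\chi'(t)-f'(\uu_\pm)|\leq C\,e^{\lambda_\pm t}\,\|v_0\|_{L^\infty(\RR^\pm)},
\]
where $\pm$ is the sign of $\chi-\psi$. At meeting times, derivatives of the curves are one-sided.
\end{Theorem}

\begin{Remark}
The case where $Z$ has two points is \cite[Theorem~2.10]{DR1}. There, condition~\eqref{jump} is expressed by calling the extra jump a shock. The proof below combines two classical ideas: characteristics of a convex law can only cross in the entropic order, and fronts can be tracked from one collision to the next (see~\cite{Bressan,Dafermos}).
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{T2}]
Take $\psi_0=0$, and $r$, $\epsilon$ as before, with $f''$ nonvanishing on $I_\pm$. Let $P_0,\dots,P_N$ be the closures of the components of $\RR\setminus Z$, from left to right. Extend $u_0$ from the interior of $P_j$ to $w_j\in BUC^1(\RR)$ by letting the derivative go affinely to $0$ on a short interval beyond each endpoint, as in \cite[Lemma~1.13]{DR1}. If these intervals are short enough, $w_j$ takes values in $I_\pm$ and $\nu_\pm(w_j')\leq r$, where $\pm$ is the side of $0$ on which $P_j$ lies. Let $u_j$ and $Y_j$ be given by Proposition~\ref{P}.

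\emph{Admissibility.} Let $i<j$, and let $(t,x)$ be such that $y_i=Y_i(t,x)\in P_i$ and $y_j=Y_j(t,x)\in P_j$. We claim that $(u_i(t,x),u_j(t,x))$ is strictly admissible. If $P_i$ and $P_j$ lie on opposite sides of $0$, this holds by the choice of $r$. Otherwise $w_i$ and $w_j$ take values in the same interval $I_\pm$, on which $f'$ is strictly monotone. Since $\Phi(\tau,\cdot)$ is strictly increasing, the sign of
\[
d(\tau)=f'\big(\Phi(\tau,w_i(y_i))\big)-f'\big(\Phi(\tau,w_j(y_j))\big)
\]
does not depend on $\tau$. If $y_i<y_j$, then \eqref{X} gives $\int_0^td=y_j-y_i>0$. If $y_i=y_j$, then this point lies in $Z\setminus\{0\}$ and $d(0)>0$ by~\eqref{jump}. In both cases $d(t)>0$. So $f'$ strictly decreases along the segment from $u_i(t,x)$ to $u_j(t,x)$, and~\eqref{Oleinik} follows because $s_f$ is a mean value of $f'$.

\emph{Construction.} A \emph{configuration} at time $t$ consists of indices $0=j_0<\dots<j_n=N$ and positions $-\infty=\chi_0<\chi_1<\dots<\chi_n<\chi_{n+1}=+\infty$ such that
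\begin{equation}\label{config}
Y_{j_k}\big(t,\,[\chi_k,\chi_{k+1}]\cap\RR\big)\subset P_{j_k},\qquad 0\leq k\leq n.
\end{equation}
At $t=0$ we take all the indices and the points of $Z$. Given a configuration at time $t_0$, move its positions by
\[
\chi_k'(t)=s_f\big(u_{j_{k-1}}(t,\chi_k(t)),\,u_{j_k}(t,\chi_k(t))\big),\qquad1\leq k\leq n,
\]
up to the first time $t_1\leq\infty$ at which two of them meet.

Property~\eqref{config} persists up to $t_1$. Indeed, it is a closed condition in $t$. If it holds at some $t<t_1$, then all the jumps are strictly admissible at that time, by the claim. The computation~\eqref{feet} then shows that $Y_{j_k}(t,\chi_k(t))$ has a positive derivative and $Y_{j_k}(t,\chi_{k+1}(t))$ a negative one, whenever these endpoints are finite. So the intervals on the left of~\eqref{config} shrink, and~\eqref{config} holds slightly after $t$.

If $t_1<\infty$, discard the indices whose interval $[\chi_k,\chi_{k+1}]$ has collapsed. This leaves a configuration at time $t_1$ with fewer curves, from which we restart. There are thus finitely many restarts. Set $u=u_{j_k}$ between $\chi_k$ and $\chi_{k+1}$. This function is continuous in time with values in $L^1_{loc}$, and (E) applies between restarts. By (K) it is the unique entropy solution.

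\emph{Estimates.} At each time exactly one curve separates the pieces coming from $\RR^-$ and those coming from $\RR^+$; this curve is $\psi$. By~\eqref{config}, the bounds~\eqref{pointwise} involve only the original datum, and \eqref{e1}--\eqref{e5} follow as for Theorem~\ref{T}. The bound on $\chi'$ follows in the same way from $f'(\uu_\pm)=s_f(\uu_\pm,\uu_\pm)$. After the last restart no two curves meet, and $\psi'\to\sigma$. A remaining curve on the left of $\psi$ would have speed tending to $f'(\uu_-)>\sigma$, and one on the right would have speed tending to $f'(\uu_+)<\sigma$. Either would reach $\psi$, so only $\psi$ remains.
\end{proof}

Because the constants are uniform, the estimates that involve no derivative of $v$ extend to rough data. A question of this kind is raised in \cite[Remark~1.12]{DR1}.

\begin{Corollary}
Let $f$, $g$, $\uu_\pm$, $C_0$ and $\epsilon$ be as in Theorem~\ref{T2}. There is $C>0$ such that, for any $\psi_0\in\RR$ and any $v_0\in L^\infty(\RR)$ with $\|v_0\|_{L^\infty}\leq\epsilon$, the entropy solution with datum $(\uU+v_0)(\cdot-\psi_0)$ is global and the following holds. For some Lipschitz function $\psi$ with $\psi(0)=\psi_0$, estimates \eqref{e1} and~\eqref{e5} hold for all $t\geq0$, and~\eqref{e4} holds for almost all $t\geq0$.
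\end{Corollary}

\begin{proof}
Approximate $v_0$ in $L^1_{loc}$ by step functions with finitely many jumps, without increasing its supremum norm on $\RR^-$ or on $\RR^+$. Replace each jump away from $0$ that violates~\eqref{jump} by a steep monotone $\cC^1$ transition. On such a transition $\nu_\pm$ of the slope vanishes, so Theorem~\ref{T2} applies and gives solutions $u^n$ and curves $\psi^n$. By (K), the $u^n$ converge in $\cC^0(\RR_+;L^1_{loc})$. The limit is an entropy solution, since this notion is stable under bounded $L^1_{loc}$ convergence. By~\eqref{e4} and the Arzel\`a--Ascoli theorem, a subsequence of $\psi^n$ converges locally uniformly. Estimate~\eqref{e1} passes to the limit, and so does~\eqref{e4} integrated over any time interval. Then~\eqref{e5} follows by integration.
\end{proof}

\section{Further comments}\label{s:comments}

Each hypothesis of Theorem~\ref{T} has a single role in the proof. The sign of $g'(\uu_\pm)$ gives Lemma~\ref{L}. The one-sided bound on the slope keeps the Jacobian positive in~\eqref{J}. Strict admissibility makes the jump entropic and, through~\eqref{feet}, keeps the reflected data out of the solution.

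Some bound on the compressive part of the slope is necessary. For $f(u)=\alpha u^2/2$ and $g(u)=-\beta u$ with $\beta>0$, one finds $J(t,a,q)=1+\alpha q\,(1-e^{-\beta t})/\beta$. This stays positive for all $t$ exactly when $\alpha q\geq-\beta$, which is the threshold discussed in the introduction of~\cite{DR1}.

We have not revisited the higher-order estimates or the multidimensional results of~\cite{DR1}. Our argument also relies on the fact that the value carried by a characteristic solves a closed ordinary differential equation. This fails for general systems, where the spectral approach of~\cite{DR1}, as developed in~\cite{FR}, keeps its advantage.

\begin{thebibliography}{99}

\bibitem{BR} P.~Blochas and L.~M. Rodrigues.
Uniform asymptotic stability for convection--reaction--diffusion equations in the inviscid limit towards Riemann shocks.
\emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 41 (2024), 615--661.

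\bibitem{Bressan} A.~Bressan.
\emph{Hyperbolic Systems of Conservation Laws: The One-Dimensional Cauchy Problem}.
Oxford University Press, 2000.

\bibitem{Dafermos} C.~M. Dafermos.
\emph{Hyperbolic Conservation Laws in Continuum Physics}, fourth edition.
Springer, 2016.

\bibitem{D} V.~Duch\^ene.
Stability and instability of traveling wave solutions to scalar balance laws.
\emph{RIMS K\^oky\^uroku} 2155 (2020).

\bibitem{DR1} V.~Duch\^ene and L.~M. Rodrigues.
Large-time asymptotic stability of Riemann shocks of scalar balance laws.
\emph{SIAM J. Math. Anal.} 52 (2020), 792--820. arXiv:1810.08481.

\bibitem{DR2} V.~Duch\^ene and L.~M. Rodrigues.
Stability and instability in scalar balance laws: fronts and periodic waves.
\emph{Anal. PDE} 15 (2022), no.~7. arXiv:2006.14236.

\bibitem{FR} G.~Faye and L.~M. Rodrigues.
Exponential asymptotic stability of Riemann shocks of hyperbolic systems of balance laws.
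arXiv:2207.12686.

\bibitem{KTT} Y.-X. Kan, T.~Tang and Z.-H. Teng.
On the piecewise smooth solutions to non-homogeneous scalar conservation laws.
\emph{J. Differential Equations} 175 (2001), 27--50.

\bibitem{Kruzhkov} S.~N. Kru\v zkov.
First order quasilinear equations in several independent variables.
\emph{Mat. Sb. (N.S.)} 81(123) (1970), 228--255.

\bibitem{Li} T.-T. Li.
\emph{Global Classical Solutions for Quasilinear Hyperbolic Systems}.
Masson and Wiley, 1994.

\bibitem{MS} C.~Mascia and C.~Sinestrari.
The perturbed Riemann problem for a balance law.
\emph{Adv. Differential Equations} 2 (1997), 779--810.

\end{thebibliography}

\end{document}
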